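\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\on}{\operatorname}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}
\newtheorem*{thm2}{Theorem}
\newtheorem{question}{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Existence of exact Lagrangian fillings of twist-spun torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every orientable exact Lagrangian filling of a twist-spun Legendrian surface in $\R^5$ fibres over the circle. If the Legendrian loop is a rotation, then the filling is Seifert fibred with at most one exceptional fibre. We deduce that the twist-spun of the $(k,n-k)$ torus link by the $\ell$-th power of K\'alm\'an's loop has an orientable filling if and only if $k\equiv 0,\pm1$ modulo $n/\gcd(n,\ell)$. This was conjectured by Chen, Galloway, Hughes and Wei.
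\end{abstract}

\maketitle

\section*{Introduction}

A loop of Legendrian links in $\R^3$ sweeps out a union of Legendrian tori in $\R^5$, called its \emph{twist-spun} \cite{EK08}. We ask when such a surface bounds an exact Lagrangian $3$-manifold. The basic examples come from the Legendrian torus link $\Lambda(k,n-k)$ and from K\'alm\'an's loop $\psi$ \cite{Kal05}, which permutes the crossings of this link cyclically.

Pasquali, Th\"ornblad and Zimmermann \cite{PTZ18} determined when a maximal noncrossing collection of $k$-element subsets of $\Z/n\Z$ can be invariant under adding $k$. Chen, Galloway, Hughes and Wei \cite{CGHW25} extended this to invariance under adding any $\ell$, and turned each invariant collection into a filling of the twist-spun of $\psi^\ell$. They conjectured that there is no orientable filling when there is no such collection \cite[Conjecture~1.3]{CGHW25}. We prove this conjecture.

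\begin{thm2}[Theorem~\ref{thm:main}]
Let $k\geq2$, $n\geq 2k$ and $\ell$ be integers, and put $d=n/\gcd(n,\ell)$. The following are equivalent:
\begin{itemize}
\item the twist-spun of $\Lambda(k,n-k)$ by $\psi^\ell$ has an orientable exact Lagrangian filling;
\item $k\equiv 0$, $1$ or $-1\pmod d$.
\end{itemize}
\end{thm2}

Nothing is assumed about the Maslov class of the filling, its connectedness, or the orientation it induces on the boundary. The best previous obstruction is due to Hughes and Roy \cite{HR25}. It covers infinitely many cases with $k\in\{2,3\}$ and $\ell$ coprime to $n$, by showing that a moduli space of sheaves has no rational points. Section~\ref{sec:example} gives a non-fillable example which has such sheaves over every field.

The congruence has the same origin as in \cite[Section~2]{PTZ18}. There, a symmetric collection tiles a disc, the rotation fixes exactly one point of the disc, and the cell at that point determines $k$ modulo $d$. An arbitrary filling comes with no tiling, and a priori it need not even be a mapping torus; this difficulty is pointed out in \cite{HR25}. We remove it, in the smooth category, for all Legendrian loops.

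\begin{thm2}[Theorem~\ref{thm:fibre}]
Every orientable exact Lagrangian filling of a twist-spun fibres over the circle, in a class which restricts to the spinning angle on the boundary.
\end{thm2}

When the loop is a rotation we show that the filling is Seifert fibred. We then count morphisms between sheaves in two ways. On the filling, the count has one special term for each exceptional fibre. In the plane, it has a single special term, at the centre of the rotation. The comparison leaves room for at most one exceptional fibre and gives the congruence (Theorem~\ref{thm:rotation}).

The main tools are the sheaf quantisation of Jin and Treumann \cite{JT17} and the fibring criterion of Friedl and Vidussi \cite{FV13}. Several other ideas have precedents. Hughes and Roy describe sheaves on a twist-spun as fixed points of the loop. Fraser \cite{Fra20} indexes the components of cyclic symmetry loci by multiplicities of eigenvalues. For closed Lagrangians, Damian \cite{Dam09,Dam12} obtained restrictions and fibrations from the vanishing of Novikov homology, and Fukaya \cite{Fuk06} obtained restrictions from elements of the fundamental group with large centraliser.

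Section~\ref{sec:problem} contains the definitions and the precise statements, and Section~\ref{sec:setup} collects what we need about sheaves. We treat arbitrary loops in Section~\ref{sec:general} and rotations in Section~\ref{sec:rotation}. The conjecture is proved in Section~\ref{sec:necessity}. We end with examples in Section~\ref{sec:example} and some consequences in Section~\ref{sec:cons}.

\section{The problem}\label{sec:problem}

Let $\HH=\{x_1>0,\ x_2=0\}\subset\R^3$. Rotating about the $x_3$-axis identifies the complement of this axis with $\HH\times S^1$. We call the coordinate on $S^1=\R/\Z$ the spinning angle $\theta$, and use the same letter for its class in first cohomology. We write $\lambda=\sum y_i\,dx_i$ for the Liouville form on $T^*\R^3$, and $S^*M$ for the cosphere bundle of $M$.

\begin{defin}
The \emph{twist-spun} of a loop $(\Lambda_\theta)$ of Legendrian links in $S^*\HH$ is the Legendrian surface $\Sigma\subset S^*\R^3$ whose cooriented front meets $\HH\times\{\theta\}$ in the front of $\Lambda_\theta$.

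A \emph{filling} of $\Sigma$ is a properly embedded orientable Lagrangian $L\subset T^*\R^3$ which agrees with the cone over $\Sigma$ outside a compact set, and on which $\lambda$ has a compactly supported primitive.
\end{defin}

The standard contact spaces $J^1\R_{>0}\cong\R^3$ and $J^1\R^2=\R^5$ are the subsets $y_3>0$ of $S^*\HH$ and $S^*\R^3$. The symplectisation of $\R^5$ is the subset $y_3>0$ of $T^*\R^3$. So the definition includes the twist-spuns and orientable fillings of \cite{HR25,CGHW25}. We regard $L$ as a compact manifold with boundary $\Sigma$. It has no closed components \cite{Gro85}, so it is homotopy equivalent to a finite $2$-complex.

Let $P_{k,n}\subset J^1S^1$ be the Legendrian closure of the braid $(\sigma_1\cdots\sigma_{k-1})^n$, drawn close to the zero section and invariant under rotation by $2\pi/n$. Let $\iota$ identify a neighbourhood of the zero section with a standard neighbourhood of the standard unknot in $J^1\R_{>0}$. Then $\Lambda(k,n-k)=\iota(P_{k,n})$, and $\psi^\ell$ is the image of the loop which rotates $P_{k,n}$ through $2\pi\ell/n$. Call its twist-spun $\Sigma(k,n,\ell)$.

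\begin{question}
For which $(k,n,\ell)$ does $\Sigma(k,n,\ell)$ have a filling?
\end{question}

\begin{condition}\label{cond}
We have $k\equiv0$, $1$ or $-1$ modulo $n/\gcd(n,\ell)$.
\end{condition}

\begin{thm}\label{thm:main}
Let $k\geq 2$ and $n\geq2k$. Then $\Sigma(k,n,\ell)$ has a filling if and only if Condition~\ref{cond} holds.
\end{thm}

Sufficiency is \cite[Theorem~1.1]{CGHW25}. We prove necessity at the end of Section~\ref{sec:necessity}, using two results of wider scope.

\begin{thm}\label{thm:fibre}
Let $L$ be a filling of a twist-spun $\Sigma$. Then there is a fibration $L\to S^1$ whose class $\varphi\in H^1(L;\Z)$ restricts to $\theta$ on $\Sigma$.
\end{thm}

For the second result, fix a closed disc in $\HH$ with centre $o$, and let $R_\alpha$ be the rotation about $o$ through the angle $\alpha$. Let $\Lambda\subset S^*\HH$ be a Legendrian link whose front lies inside the disc, misses $o$, and is \emph{generic}, meaning that it has only cusps and transverse double points. Suppose that $\Lambda$ is invariant under $\rho=R_\alpha$, which has finite order $d$. Write $\Sigma_\alpha(\Lambda)$ for the twist-spun of the loop $(R_{\alpha\theta}\Lambda)_{0\leq\theta\leq1}$.

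\begin{thm}\label{thm:rotation}
Every filling of $\Sigma_\alpha(\Lambda)$ has a Seifert fibration with at most one exceptional fibre, and such a fibre has multiplicity $d$. Moreover, $\Lambda$ has a $\rho$-invariant orientation for which the winding number $w$ of the front around $o$ satisfies $w\equiv0\pmod d$ if there is no exceptional fibre, and $w\equiv\pm1\pmod d$ if there is one.
\end{thm}

We will use the following criterion. It is \cite[Theorem~1.1]{FV13}, combined with the fact that a twisted Alexander polynomial is nonzero exactly when the twisted Alexander module is torsion.

\begin{thm}[Friedl--Vidussi]\label{thm:fv}
Let $N$ be a compact connected orientable $3$-manifold whose boundary consists of tori, and let $0\neq\varphi\in H^1(N;\Z)$. Suppose that $H_1(N;\C[G]\otimes\C(t))=0$ for every finite quotient $G$ of $\pi_1(N)$, where a loop $\gamma$ acts on $\C(t)$ by $t^{\varphi(\gamma)}$. Then $\varphi$ is the class of a fibration $N\to S^1$.
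\end{thm}

\section{Setup and notation}\label{sec:setup}

To allow a nonzero Maslov class, we use coefficients in $K=\C[u^{\pm1}]$, where $u$ has degree $2$. All categories are derived. A $K$-module $W$ is determined by its even and odd cohomology $W^{\ev}$ and $W^{\od}$, and a map of $K$-modules is determined up to homotopy by its effect on these spaces. When they are finite dimensional we put $\chi(W)=\dim W^{\ev}-\dim W^{\od}$.

Let $\Sigma$ be the twist-spun of $(\Lambda_\theta)$. After a small isotopy we may assume that the front of $\Lambda_0$ is generic. Let $\mathcal S$ be the category of compactly supported sheaves of $K$-modules on $\R^3$ with singular support at infinity in $\Sigma$. Such sheaves are locally constant off the front, so they vanish near the axis. Let $\mathcal C$ be the corresponding category for $\Lambda_0\subset S^*\HH$. We write $F_0\in\mathcal C$ for the restriction of $F\in\mathcal S$ to $\HH\times\{0\}$.

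By \cite[Proposition~3.12]{GKS12} (see \cite{Kuo23} for general coefficients), the categories attached to the slices form a locally constant sheaf of categories on $S^1$, with global sections $\mathcal S$. Hence for $F,F'\in\mathcal S$ the module $W=\on{Hom}(F_0,F'_0)$ has a monodromy automorphism $T$, and
\begin{equation}\label{eq:wang}
\on{Hom}(F,F')=\on{fib}(1-T\colon W\to W).
\end{equation}
If $t$ is a unit of a commutative $\C$-algebra $A$, let $t^\theta$ be the rank one local system of $A$-modules on $\HH\times S^1$ with monodromy $t$. Replacing $F$ by $F\otimes t^\theta$ and $F'$ by $F'\otimes A$, and taking $A$-linear morphisms, replaces $T$ by $t^{-1}T$.

We recall the structure of $\mathcal C$ \cite[Section~3]{STZ17}. Its objects are constructible for a fixed finite cell decomposition adapted to the front. Each arc of the front gives a map, against the coorientation, between the stalks on its two sides. The cone of this map is the \emph{microstalk}. The four stalks around a crossing form a pushout square. Every stalk is a finite extension of shifts of microstalks, and $W$ is a finite limit of morphism spaces between stalks. Thus the microstalks preserve limits and colimits, detect isomorphisms, and detect whether the stalks are perfect. If the stalks are perfect, then $W$ is perfect and its formation commutes with extension of scalars.

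\begin{thm}[Jin--Treumann \cite{JT17}, Jin \cite{Jin20}]\label{thm:jt}
Let $L$ be a filling of $\Sigma$. There are a locally constant sheaf of $K$-linear categories $\on{Brane}_L$ on $L$, with fibre $\on{Mod}(K)$, and a fully faithful $K$-linear functor $\Phi\colon\Gamma(L,\on{Brane}_L)\to\mathcal S$, with the following properties.
\begin{enumerate}
\item The microlocalisation of $\Phi(E)$ along $\Sigma$ is naturally isomorphic to the restriction of $E$ to $\Sigma=\partial L$.
\item The sheaf $\on{Brane}_L$ is pulled back along the stable Gauss map $L\to U/O$. Its monodromy around a loop of Maslov index $m$ is the shift by $\pm m$.
\end{enumerate}
\end{thm}

Here $\Phi(E)$ is the direct image of a sheaf on $\R^3\times\R$ whose singular support is the Legendrian lift of a small perturbation of $L$. It vanishes away from the projection of that Lagrangian, which is relatively compact. Property (1) reflects the fact that one sheet of the lift escapes to infinity along each sheet of the front of $\Sigma$. For other accounts of the construction in the graded case, see \cite[Appendix~B]{CL22} and \cite{Li21}.

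\begin{lemma}
The sheaf $\on{Brane}_L$ is constant.
\end{lemma}

\begin{proof}
An orientable $3$-manifold is parallelisable, so the Gauss map lifts to $U(3)$. The inclusion $U(1)\to U(3)$ is $3$-connected and $L$ has the homotopy type of a $2$-complex. Hence the Gauss map factors up to homotopy through a loop of Maslov index $2$. The shift by $2$ is isomorphic to the identity of $\on{Mod}(K)$, so the pullback to this loop is constant.
\end{proof}

We fix a trivialisation, so that $\Phi$ is defined on local systems of $K$-modules on $L$. Property (1) shows that $\Phi$ preserves limits and colimits, since this can be checked on microstalks. Therefore, for each commutative $\C$-algebra $A$, it induces a fully faithful functor $\Phi_A$ on $A$-module objects, and these functors commute with extension of scalars.

For an ordinary local system $E$ of $A$-modules we abbreviate $\Phi_A(E\otimes K)$ to $\Phi_A(E)$. We identify rank one local systems with characters of $H_1(L)$. If $\eta$ is a character with values in $A^\times$, then
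\begin{equation}\label{eq:ff}
\on{Hom}_A(\Phi_A(\eta),\Phi_A(E))=C^*(L;\eta^{-1}\otimes E)\otimes K.
\end{equation}

\section{Fibrations: the general case}\label{sec:general}

Twisting by $t^\theta$ acts on $\mathcal S$. We first show that it moves $\Phi(\eta)$ inside the image of $\Phi$ when $t$ is infinitesimally close to $1$.

\begin{lemma}\label{lem:formal}
Let $A=\C[[s]]$ and $t=1+s$. For every complex character $\eta$ there is a character $\eta_t$ with values in $A^\times$ such that
\[
\Phi_A(\eta_t)\cong\Phi(\eta)\otimes t^\theta,\qquad \eta_t\equiv\eta\pmod s,\qquad \eta_t|_\Sigma=\eta|_\Sigma\,t^\theta .
\]
\end{lemma}

\begin{proof}
Put $F=\Phi(\eta)$ and $G=F\otimes t^\theta$. The image of $\Phi$ is closed under extensions and limits. Each $G/s^m$ is an iterated extension of copies of $F$. The map $G\to\lim G/s^m$ is an isomorphism on microstalks, and so is an isomorphism. Hence $G$ lies in the image of $\Phi$.

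By full faithfulness, $G\cong\Phi_A(E)$ for a local system $E$ of $A\otimes K$-modules. By Theorem~\ref{thm:jt}(1), the restriction of $E$ to $\Sigma$ is $\eta\,t^\theta\otimes K$. Every component of $L$ meets $\Sigma$, so $E$ is free of rank one at every point. The group of automorphisms of $A\otimes K$ as a module has $\pi_0=A^\times$ and $\pi_1=0$. Since $L$ is homotopy equivalent to a $2$-complex, it follows that $E\cong\eta_t\otimes K$ for a character $\eta_t$. Finally $G/s\cong F$, so $\eta_t\equiv\eta\pmod s$.
\end{proof}

Let $\omega$ be the character $\eta_t$ obtained from the trivial character $\eta=1$, and let $F=\Phi(1)$. Fix an algebraic closure $\Omega$ of $\C((s))$.

\begin{lemma}\label{lem:rational}
The character $\omega$ takes values in $\C(t)^\times$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of $\Omega$ over $\C(t)$. The object $\Phi_\Omega(\omega)\cong F\otimes t^\theta$ is defined over $\C[t^{\pm1}]$, so it is isomorphic to its conjugate $\Phi_\Omega(\sigma\circ\omega)$. Full faithfulness gives $\sigma\circ\omega=\omega$. The field $\Omega$ is algebraically closed of characteristic zero, so the elements fixed by all such $\sigma$ are those of $\C(t)$.
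\end{proof}

We can now leave the point $t=1$ and look at $t=0$.

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Each component of $L$ fills the twist-spun of a loop of sublinks, so we may assume that $L$ is connected. Define $\varphi\in H^1(L;\Z)$ by
\[
\varphi(\gamma)=\on{ord}_{t=0}\,\omega(\gamma).
\]
Since $\omega|_\Sigma=t^\theta$, the class $\varphi$ restricts to $\theta$. In particular it is nonzero. The character $\upsilon=\omega\,t^{-\varphi}$ takes values in the units of the local ring $\mathcal O=\C[t]_{(t)}\subset\Omega$.

Let $E$ be a complex local system of finite rank, and put $F'=\Phi_{\mathcal O}(E\otimes\upsilon)$ and $W=\on{Hom}(F_0,F'_0)$. The stalks of $F'$ are perfect over $\mathcal O\otimes K$. So $W^{\ev}$ and $W^{\od}$ are finitely generated $\mathcal O$-modules, on which $T$ is an automorphism. By \eqref{eq:ff} and \eqref{eq:wang},
\[
C^*(L;E\otimes t^{-\varphi}\otimes\Omega)\otimes K
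\cong\on{Hom}_\Omega(F\otimes t^\theta,F'\otimes_{\mathcal O}\Omega)
\cong\on{fib}(1-t^{-1}T)\otimes_{\mathcal O}\Omega ,
\]
where $1-t^{-1}T$ acts on $W[t^{-1}]$. Now $1-t^{-1}T=-t^{-1}T(1-tT^{-1})$, and $1-tT^{-1}$ is invertible by Nakayama's lemma. Hence all cohomology of $E\otimes t^{-\varphi}$ over $\Omega$ vanishes.

Dually, all homology of $E^\vee\otimes t^\varphi$ over $\C(t)$ vanishes. Taking $E^\vee=\C[G]$ for finite quotients $G$ of $\pi_1(L)$, we conclude by Theorem~\ref{thm:fv}.
\end{proof}

Every component of a fibre is a surface with nonempty boundary. In particular the components of $L$ are irreducible and aspherical.

\section{Fibrations: the case of a rotation}\label{sec:rotation}

In this section $L$ is a filling of $\Sigma=\Sigma_\alpha(\Lambda)$, and $\varphi$ is the class given by Theorem~\ref{thm:fibre}.

In coordinates which rotate with the front, the family of links is constant. So an object of $\mathcal S$ is an object $F_0\in\mathcal C$ together with an isomorphism $g\colon F_0\to\rho^*F_0$, given by parallel transport once around the circle. The operator $T$ in \eqref{eq:wang} is conjugation by these isomorphisms. Since $\rho^d=1$, the $d$-fold composite $z=g^d$ is an automorphism of the pair $(F_0,g)$.

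For $p\in\Lambda$, the points $R_{\alpha\theta}\,p$ with $0\leq\theta\leq d$ trace out a closed curve $h_p$ in $\Sigma$. It is simple because $\rho$ acts freely on $\Lambda$, and $\varphi(h_p)=d$.

Suppose that $p$ lies over a smooth point of the front. Then $z$ acts on the microstalk at $p$ as the monodromy along $h_p$. The microstalk trivialises $\on{Brane}_L$ along $h_p$, and this differs from our fixed trivialisation by an invertible local system. Hence there is $\varepsilon_p\in\C^\times$, independent of $E$, such that
\begin{equation}\label{eq:z}
z\text{ acts on the microstalk of }\Phi(E)\text{ at }p\text{ as }\varepsilon_p\,E(h_p).
\end{equation}

\begin{lemma}\label{lem:central}
On each component of $L$, the curves $h_p$ represent a single central element $h$ of the fundamental group, and $\varepsilon_p$ is constant.
\end{lemma}

\begin{proof}
Let $E$ be the regular representation of the fundamental group $\pi$ of the component. By full faithfulness, $z$ comes from an endomorphism of $E\otimes K$, and so it induces an endomorphism of the local system $E$. By \eqref{eq:z}, this endomorphism is left multiplication by $\varepsilon_ph_p$ on $\C[\pi]$. It commutes with the left action of $\pi$, so $h_p$ is central. It does not depend on $p$, so neither does the element $\varepsilon_ph_p\in\C[\pi]$.
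\end{proof}

We change the trivialisation on each component by a character $c^{\varphi}$, with $c\in\C^\times$ chosen so that $\varepsilon_p=1$ from now on.

\begin{lemma}\label{lem:seifert}
There is a circle action on $L$ without fixed points whose regular orbits are homotopic to $h$.
\end{lemma}

\begin{proof}
We may assume that $L$ is connected. Note that $h\neq1$, because $\varphi(h)=d$. If $L$ is a solid torus or $T^2\times[0,1]$, we take the linear action with orbit $h$. Otherwise $L$ is irreducible with incompressible boundary, and its fundamental group has nontrivial centre. By Waldhausen's theorem \cite{Wal67}, it is Seifert fibred over an orientable surface and the regular fibre generates the centre. Both $h$ and the fibre are simple curves on an incompressible boundary torus, so they agree up to orientation.
\end{proof}

Let $q_1,\dots,q_N$ be the exceptional orbits in all components of $L$, and let $e_i\geq2$ be their multiplicities. Thus $q_i^{e_i}=h$ and $\varphi(q_i)=d/e_i$. Let $X^\circ$ be the orbit surface with small open discs around the images of the $q_i$ removed.

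Let $\mathcal X$ be the group of complex characters of $H_1(L)$ which are trivial on $h$ in every component. Each component of the orbit surface has boundary. So for each component of $L$, the quotient of the fundamental group by $\langle h\rangle$ is the free product of a free group and the cyclic groups of order $e_i$ generated by the $q_i$. The values $\eta(q_i)$ of $\eta\in\mathcal X$ can therefore be prescribed to be arbitrary $e_i$-th roots of unity. Put
\[
D(\eta,\eta')=\#\{i\mid\eta(q_i)\neq\eta'(q_i)\}.
\]
Let $\zeta=e^{2\pi\sqrt{-1}/d}$ and $\kappa=\zeta^\varphi\in\mathcal X$. Then $\kappa(q_i)$ has order exactly $e_i$.

For $\eta\in\mathcal X$, the automorphism $z$ of $\Phi(\eta)$ lies in $H^0(L;\C)\oplus H^2(L;\C)u^{-1}$. Its first component is $1$ by \eqref{eq:z}, and the second summand is an ideal of square zero. So $z$ is unipotent.

Let $V(\eta)$ be the stalk of $\Phi(\eta)_0$ at the fixed point $o$. The isomorphism $g$ acts on it, with $d$-th roots of unity as eigenvalues. We define $m(\eta)\in\Z^{\Z/d\Z}$ by letting $m_a(\eta)$ be the Euler characteristic of the generalised $\zeta^a$-eigenspace.

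The microstalks of $\Phi(\eta)$ have rank one, with parities independent of $\eta$. Hence the Euler characteristic of each stalk of $\Phi(\eta)_0$ is independent of $\eta$. In particular so is
\[
w=\chi(V(\eta))=\sum_a m_a(\eta).
\]
Let $S$ be the cyclic shift $(Sm)_a=m_{a-1}$.

\begin{lemma}\label{lem:shift}
We have $m(\eta\kappa)=Sm(\eta)$ for all $\eta\in\mathcal X$.
\end{lemma}

\begin{proof}
Let $B=\C[t^{\pm1}]$, and let $V$ be the stalk at $o$ of $\Phi_B(\eta\,t^\varphi)_0$. It is perfect over $B\otimes K$. As above, $t^{-d}z$ is unipotent, so $(t^{-1}g)^d$ is unipotent on $V$. The supertrace of $(t^{-1}g)^j$ is then a Laurent polynomial all of whose values lie in the countable set $\Z[\zeta]$. Hence it is constant. Evaluating at $t=1$ and $t=\zeta$ gives
\[
\sum_a m_a(\eta)\zeta^{aj}=\sum_a m_a(\eta\kappa)\zeta^{(a-1)j}
\]
for all $j\geq0$, which implies the claim.
\end{proof}

Now let $\eta,\eta'\in\mathcal X$, put $F=\Phi(\eta)$ and $F'=\Phi(\eta')$, and let $W_1$ be the generalised $1$-eigenspace of $T$ on the cohomology of $W=\on{Hom}(F_0,F'_0)$. We compute $\chi(W_1)$ first on $L$ and then in the plane.

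\begin{prop}\label{prop:onL}
We have $\chi(W_1)=\chi(X^\circ)+N-D(\eta,\eta')$. If $L$ is connected and $\eta=\eta'$, then $W_1^{\ev}$ is spanned by the identity of $F_0$.
\end{prop}

\begin{proof}
Let $A=\C[[s]]$ and $t=1+s$, and put $\xi=\eta_t^{-1}\eta'$, with $\eta_t$ as in Lemma~\ref{lem:formal}. By \eqref{eq:ff} and \eqref{eq:wang}, $C^*(L;\xi)\otimes K$ is the fibre of $1-t^{-1}T$ on $W\otimes A$. On cohomology this map is injective, with cokernel $W_1$. Hence
\begin{equation}\label{eq:W1}
H^1(L;\xi)\cong W_1^{\ev},\qquad H^0(L;\xi)\oplus H^2(L;\xi)\cong W_1^{\od}.
\end{equation}
For $Y\subseteq L$, let $\on{len}(Y)$ be the length of $H^{\od}(Y;\xi)$ minus that of $H^{\ev}(Y;\xi)$, when these are finite. Then $\chi(W_1)=\on{len}(L)$. A circle with monodromy $a\neq1$ has $\on{len}=\on{ord}_s(a-1)$.

We have $\xi(h)=t^{-d}$, so a regular orbit has $\on{len}=1$. It follows that the circle bundle over $X^\circ$ has $\on{len}=\chi(X^\circ)$, and that each of its boundary tori has $\on{len}=0$. From $q_i^{e_i}=h$ and $\eta_t\equiv\eta\pmod s$ we get
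\[
\xi(q_i)=\eta(q_i)^{-1}\eta'(q_i)\,t^{-d/e_i}.
\]
So the solid torus around $q_i$ has $\on{len}=1$ if $\eta(q_i)=\eta'(q_i)$, and $\on{len}=0$ otherwise. The Mayer--Vietoris sequence gives the formula.

Now let $L$ be connected and $\eta=\eta'$. Since $L$ is aspherical and $h$ is central, $\xi(h)-1$ annihilates $H^*(L;\xi)$. This element is a unit times $s$. We also have $H^0(L;\xi)=0$ and $\xi\equiv1\pmod s$. The long exact sequence for multiplication by $s$ then gives $H^1(L;\xi)\cong H^0(L;\C)=\C$. By \eqref{eq:W1}, the space $W_1^{\ev}$ has dimension one, and it contains the identity.
\end{proof}

The next count is the analogue of the fixed point argument of \cite[Proposition~2.1]{PTZ18}.

\begin{prop}\label{prop:plane}
We have $\chi(W_1)=(\chi(W)-w^2)/d+\langle m(\eta),m(\eta')\rangle$, where $\langle\,,\rangle$ is the standard inner product. The number $\chi(W)$ does not depend on $\eta$ and $\eta'$.
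\end{prop}

\begin{proof}
Choose a $\rho$-invariant cell decomposition of the disc, adapted to the front, in which $o$ is a vertex and all other cells are permuted freely. The module $W$ is the cohomology of the constructible sheaf $\mathcal H=\mathcal Hom(F_0,F'_0)$. It has a $T$-invariant finite filtration whose graded pieces are sums of the stalks $\mathcal H_c$ on the cells $c$, shifted by $\dim c$. The Euler characteristic of the generalised $1$-eigenspace is additive, so we can compute it one orbit of cells at a time.

For a free orbit, $T$ permutes the $d$ stalks cyclically. The operator $T^d$ is conjugation by the automorphisms $z$ of $F$ and $F'$, so it is unipotent. Hence the orbit contributes $(-1)^{\dim c}\chi(\mathcal H_c)$ to $\chi(W_1)$, which is $1/d$ times its contribution to $\chi(W)$.

The only other cell is $o$. Both sheaves are locally constant near $o$, so $\mathcal H_o=\on{Hom}(V(\eta),V(\eta'))$, and $T$ acts by conjugation with $g$. This cell contributes $w^2$ to $\chi(W)$ and $\sum_am_a(\eta)m_a(\eta')$ to $\chi(W_1)$. The formula follows.

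Finally, filtering $F_0$ and $F'_0$ by cells shows that $\chi(W)$ depends only on the Euler characteristics of their stalks. These are independent of $\eta$ and $\eta'$.
\end{proof}

\begin{prop}\label{prop:congruence}
Either $N=0$ and $w\equiv0\pmod d$, or $N=1$, $e_1=d$ and $w\equiv\pm1\pmod d$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:onL} and~\ref{prop:plane}, there is a constant $C$ such that for all $\eta,\eta'\in\mathcal X$
\begin{equation}\label{eq:key}
\langle m(\eta),m(\eta')\rangle=C-D(\eta,\eta'),\qquad\text{and hence}\qquad|m(\eta)-m(\eta')|^2=2D(\eta,\eta').
\end{equation}
Write $m=m(1)$, and let $(\delta_a)$ be the standard basis. If $D(\eta,1)=1$, then $m(\eta)-m$ is an integer vector with sum $0$ and squared length $2$. So it equals $\delta_a-\delta_b$ for some $a\neq b$.

Suppose that $N\geq2$. Choose $\eta_1,\eta_2\in\mathcal X$ such that $\eta_j(q_i)\neq1$ exactly when $i=j$. Write $m(\eta_1)-m=\delta_a-\delta_b$ and $m(\eta_2)-m=\delta_{a'}-\delta_{b'}$. By Lemma~\ref{lem:shift} and \eqref{eq:key}, for every $j$ we have
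\[
\langle S^j(\delta_a-\delta_b),\delta_{a'}-\delta_{b'}\rangle
=-D(\eta_1\kappa^j,\eta_2)+D(\eta_1\kappa^j,1)+D(\kappa^j,\eta_2)-D(\kappa^j,1).
\]
The right hand side is zero, because at each $q_i$ one of $\eta_1,\eta_2$ is trivial and the four terms cancel in pairs. For $j=a'-a$, however, the left hand side is $1$ or $2$. This contradiction shows that $N\leq1$.

If $N=0$, then $D(\kappa,1)=0$, so $Sm=m$. All entries of $m$ are equal, and $d$ divides $w$.

If $N=1$, then $D(\kappa,1)=1$, so $Sm-m=\delta_a-\delta_b$ with $a\neq b$. Since $D(\kappa^{e_1},1)=0$, the shift $S^{e_1}$ fixes $m$, and hence it fixes $\delta_a-\delta_b$. Thus $d$ divides $e_1$, and so $e_1=d$. Moreover $m$ is a constant vector plus the indicator function of a cyclic interval, of some length $r$ with $0<r<d$. If $2\leq r\leq d-2$, then $|S^2m-m|^2=4$, whereas $2D(\kappa^2,1)\leq2$. Therefore $w\equiv r\equiv\pm1\pmod d$.
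\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
By Lemma~\ref{lem:seifert} and Proposition~\ref{prop:congruence}, it remains to identify $w$ as a winding number. The Euler characteristic of the stalk of $\Phi(1)_0$ is a $\rho$-invariant function on the complement of the front. It vanishes on the outer region and jumps by $\pm1$ across each arc. Orient each arc so that the larger value is on its left. These orientations agree at a crossing because of the pushout square. They agree at a cusp because the two arcs there separate the same two regions. We obtain a $\rho$-invariant orientation of $\Lambda$, and the function is its winding number.
\end{proof}

\section{Necessity of Condition~\ref{cond}}\label{sec:necessity}

Two steps remain. We must replace K\'alm\'an's loop by a rotation, and we must show that $w$ can be taken to be $k$ when the link has several components.

Let $(r,\beta)$ be polar coordinates about $o$, and let $r_0>0$ be small. Define $\iota'$ near the zero section of $J^1S^1$ by sending the jet with base point $\beta$, value $f$ and slope $p$ to the covector $d\log r-p\,d\beta$ at the point $(r_0e^f,\beta)$. This is a contact embedding into $S^*\HH$ which commutes with rotations.

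\begin{lemma}\label{lem:model}
Let $P\subset J^1S^1$ be a Legendrian link close to the zero section and invariant under rotation by $\alpha$. If the twist-spun of the loop $\iota(R_{\alpha\theta}P)$ has a filling, then $\Sigma_\alpha(\iota'(P))$ has a diffeomorphic filling.
\end{lemma}

\begin{proof}
The two surfaces need not be isotopic in $S^*\R^3$, so we enlarge this space to a sphere. Let $B_R\subset\R^3$ be a large open ball. Choose smooth functions $b$ and $c$ on $[0,\infty)$ which vanish on $[0,R]$ and satisfy $0<b'\leq1/2$ and $c''>0$ on $(R,\infty)$. Put
\[
v(x)=b(|x|)\frac{x}{|x|},\qquad\lambda'=\lambda-d\langle y,v(x)\rangle,\qquad Y=\{|y|^2+c(|x|)=1\}.
\]
The Liouville field of $\lambda'$ is $Z=v\,\partial_x+(y-(Dv)^{\mathsf T}y)\,\partial_y$. It is complete, and $\|Dv\|\leq1/2$ gives $Z(|y|^2+c)\geq|y|^2+bc'$. Thus $(T^*\R^3,\lambda')$ is the completion of a Liouville domain with boundary the sphere $Y$, and $Y$ contains $S^*B_R$.

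The form $\lambda-\lambda'$ has a primitive which vanishes on $T^*B_R$. So a Legendrian in $S^*B_R$ has the same fillings for $\lambda$ and for $\lambda'$. A Legendrian isotopy in $Y$ extends to a Hamiltonian isotopy commuting with $Z$ outside a compact set, and such an isotopy carries fillings to fillings. It therefore suffices to show that the two twist-spuns are Legendrian isotopic in $Y$.

Let $Y^+=Y\cap T^*\HH$. This is an open half of the contact $3$-sphere $Y\cap\{x_2=y_2=0\}$, which bounds a Liouville domain and so is tight. Since $v$ is radial, on $T^*\HH\times T^*S^1$ we have $\lambda'=\lambda'|_{T^*\HH}+p_\theta\,d\theta$, and $Z$ splits accordingly. Hence the flow of $Z$ gives a contact embedding of $Y^+\times T^*S^1$ in $Y$. Every loop of Legendrian links in $Y^+$ has a unique Legendrian lift to $Y^+\times T^*S^1$, and for our two loops the lifts are the twist-spuns. So it is enough to find a free homotopy between the two loops in $Y^+$.

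Let $U$ and $U'$ be the images of the zero section under $\iota$ and $\iota'$. For large $R$, the knot $U$ is an unknot in $Y^+$ with $\on{tb}=-1$ and rotation number $0$. Shrinking the front of $U'$ to a point gives an isotopy to the fibre $S^*_o\HH$. This fibre bounds the disc $Y^+\cap\{x_1=x_1(o),\ x_3\geq x_3(o)\}$, so it is an unknot. It is also the boundary of the Lagrangian disc $T_o^*\HH$, so it has $\on{tb}=-1$ and rotation number $0$ \cite{Cha10}.

Topologically trivial oriented Legendrian knots in a tight contact manifold are classified by these two invariants \cite{EF09}. Hence a contact isotopy of $Y^+$ takes $U$ to $U'$. By the uniqueness of standard neighbourhoods, we may arrange that it takes $\iota$ to $\iota'$ near the zero section. We can push $P$ into this neighbourhood by scaling, which commutes with rotations. This gives the required homotopy.
\end{proof}

From now on $\Lambda=\iota'(P_{k,n})$. Its front has $k$ sheets winding around $o$, is cooriented outwards, and has no cusps.

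\begin{lemma}\label{lem:split}
Every object of $\mathcal C$ is the direct sum of an object with even microstalks and an object with odd microstalks.
\end{lemma}

\begin{proof}
For $1\leq j<k$, there are $n$ regions separated from the outer region by $j$ sheets. We label them by the cyclic intervals of length $j$ in $\Z/n\Z$, so that crossing an arc inwards adds one element. We label the central region by $\infty$, and regard it as the largest label.

By the combinatorial model of \cite[Section~3]{STZ17}, an object of $\mathcal C$ comes from a functor $G$ from this poset of labels to $K$-modules, with $G(\varnothing)=0$ on the outer region, which sends the square at each crossing to a pushout. This model uses only the cell structure, so it applies to our coefficients. By induction on $|I|$, the natural map $\bigoplus_{i\in I}G(\{i\})\to G(I)$ is an isomorphism for each interval $I$ of length less than $k$. So $G$ is the left Kan extension of the diagram formed by the $n$ maps $G(\{i\})\to G(\infty)$.

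This diagram has no composable arrows. Each of its modules and maps splits into an even and an odd part, so the diagram splits, and hence so does $G$. Every component of $\Lambda$ has an arc bordering the outer region, and the microstalks on such arcs are the modules $G(\{i\})$. The microstalk is constant along each component, so the two summands have the stated parities.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $L'$ be a component of a filling of $\Sigma_\alpha(\Lambda)$, and let $F$ be the sheaf attached to the trivial character of $L'$. Then all nonzero microstalks of $F_0$ have the same parity.
\end{lemma}

\begin{proof}
The component $L'$ is a connected filling of $\Sigma_\alpha(\Lambda')$ for a $\rho$-invariant sublink $\Lambda'$, so Section~\ref{sec:rotation} applies to it. An element of $W^{\ev}=H^0\on{End}(F_0)$ acts by a scalar on the microstalk along each component of $\Lambda'$. This gives a linear map $\mu\colon W^{\ev}\to\C^{\pi_0(\Lambda')}$, which intertwines $T$ with the permutation induced by $\rho$.

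By Lemma~\ref{lem:split} there is $f\in W^{\ev}$ such that $\mu(f)$ is the indicator function of the components with even microstalk. This function is $\rho$-invariant, because $g$ preserves parity. So the projection $f_1$ of $f$ to $W_1^{\ev}$ satisfies $\mu(f_1)=\mu(f)$. By Proposition~\ref{prop:onL}, $f_1$ is a scalar. Hence $\mu(f)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If Condition~\ref{cond} holds, a filling exists by \cite[Theorem~1.1]{CGHW25}.

Conversely, suppose that $\Sigma(k,n,\ell)$ has a filling. By Lemma~\ref{lem:model}, the surface $\Sigma_\alpha(\Lambda)$ has a filling $L$, where $\alpha=2\pi\ell/n$. The rotation $R_\alpha$ has order $d=n/\gcd(n,\ell)$. By Lemma~\ref{lem:parity}, we can shift the trivialisation of $\on{Brane}_L$ on each component so that all microstalks of $\Phi(1)_0$ are even. A ray from the outer region to $o$ crosses $k$ sheets, so $w=k$. Proposition~\ref{prop:congruence} gives $k\equiv0,\pm1\pmod d$.
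\end{proof}

\section{Examples}\label{sec:example}

For $k=2$, a sheaf on $\Sigma_\alpha(\Lambda)$ with even microstalks of rank one is described by a plane $V$, lines $l_i\subset V$ for $i\in\Z/n\Z$ with $l_i\neq l_{i+1}$, and an automorphism $g$ of $V$ with $g(l_i)=l_{i+\ell}$. The map $g$ cannot be scalar in the two examples below, so it has two distinct eigenvalues. In the first example this is because a scalar $g$ would give $m=(2,0,0)$ up to shift, and then $|Sm-m|^2=8$, contrary to \eqref{eq:key} and $N\leq 1$. In the second it would give $l_i=l_{i+1}$.

Take $(k,n,\ell)=(2,6,2)$, so that $d=3$ and a filling exists. Up to shift we have $m=(1,1,0)$, and $|Sm-m|^2=2$. So there is one exceptional fibre, of multiplicity $3$. It corresponds to the central triangle in a triangulation of the hexagon with threefold symmetry.

Now take $(k,n,\ell)=(2,4,1)$, so that $d=4$. Let $l_1=l_3$ and $l_2=l_4$ be the coordinate axes, and let $g$ exchange the two coordinates. This sheaf is defined over every field, so the mere existence of rational points gives no obstruction. Its vector of multiplicities is $(1,0,1,0)$, for which $|Sm-m|^2=4$. It would require two exceptional fibres, which Proposition~\ref{prop:congruence} forbids. Up to shift, the only other candidate is $(1,1,0,0)$. Here $|Sm-m|^2=2$ requires one exceptional fibre, while $|S^2m-m|^2=4$ requires at least two. Thus this twist-spun of the Hopf link has no filling.

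\section{Topological consequences}\label{sec:cons}

Theorem~\ref{thm:fibre} restricts the topology of fillings for every Legendrian loop, including the constant ones.

\begin{cor}
Each component of a filling of a twist-spun is irreducible and aspherical. Its fundamental group is an extension of $\Z$ by a finitely generated free group.
\end{cor}

\begin{proof}
It is the mapping torus of a diffeomorphism of a compact connected surface with nonempty boundary.
\end{proof}

For torus links, fillability turns out to be equivalent to the combinatorial problem with which we began.

\begin{cor}
Let $k\geq2$ and $n\geq2k$. The surface $\Sigma(k,n,\ell)$ has a filling if and only if some maximal noncrossing collection of $k$-element subsets of $\Z/n\Z$ is invariant under adding $\ell$. In particular, $\Sigma(2,n,\ell)$ has a filling if and only if $n/\gcd(n,\ell)\leq3$.
\end{cor}

\begin{proof}
By \cite[Theorem~1.2]{CGHW25}, which is \cite[Theorem~1.6]{PTZ18} when $\ell=k$, such a collection exists exactly when Condition~\ref{cond} holds. Now apply Theorem~\ref{thm:main}.
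\end{proof}

The obstruction also applies to periodic links which are not torus links.

\begin{cor}
Let $\gamma$ be a positive braid on $k$ strands whose closure is a knot, and let $P\subset J^1S^1$ be the Legendrian closure of $\gamma^d$. Consider the loop in $\R^3$ obtained by rotating $P$ through $2\pi/d$ and applying $\iota$. If its twist-spun has a filling, then $k\equiv0,\pm1\pmod d$.
\end{cor}

\begin{proof}
The rotation permutes the components of $P$ transitively. So the only invariant orientations are the braid orientation and its opposite, with winding numbers $\pm k$. Apply Lemma~\ref{lem:model} and Theorem~\ref{thm:rotation}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:fibre} is a statement about the smooth manifold $L$. We do not show that $L$ is Hamiltonian isotopic to the trace of a loop of Lagrangian surfaces, and we do not count fillings. Orientability is used both to trivialise $\on{Brane}_L$ and in Theorem~\ref{thm:fv}, so our results say nothing about nonorientable fillings.
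\end{rmk}

\begin{thebibliography}{CGHW25}

\bibitem[CL22]{CL22} R.~Casals and W.~Li, \emph{Conjugate fillings and Legendrian weaves}, arXiv:2210.02039.

\bibitem[Cha10]{Cha10} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem[CGHW25]{CGHW25} V.~Chen, P.~Galloway, J.~Hughes and L.~Wei, \emph{Exact Lagrangian fillings of twist-spun torus links}, arXiv:2509.19095.

\bibitem[Dam09]{Dam09} M.~Damian, \emph{Constraints on exact Lagrangians in cotangent bundles of manifolds fibred over the circle}, arXiv:0710.0511.

\bibitem[Dam12]{Dam12} M.~Damian, \emph{On the topology of monotone Lagrangian submanifolds}, arXiv:1206.2676.

\bibitem[EK08]{EK08} T.~Ekholm and T.~K\'alm\'an, \emph{Isotopies of Legendrian 1-knots and Legendrian 2-tori}, J. Symplectic Geom. 6 (2008).

\bibitem[EF09]{EF09} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009).

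\bibitem[Fra20]{Fra20} C.~Fraser, \emph{Cyclic symmetry loci in Grassmannians}, arXiv:2010.05972.

\bibitem[FV13]{FV13} S.~Friedl and S.~Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds}, J. Eur. Math. Soc. 15 (2013), arXiv:1205.2434.

\bibitem[Fuk06]{Fuk06} K.~Fukaya, \emph{Application of Floer homology of Lagrangian submanifolds to symplectic topology}, in Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006.

\bibitem[Gro85]{Gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem[GKS12]{GKS12} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem[HR25]{HR25} J.~Hughes and A.~Roy, \emph{Legendrian doubles, twist spuns, and clusters}, arXiv:2505.17901.

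\bibitem[Jin20]{Jin20} X.~Jin, \emph{Microlocal sheaf categories and the $J$-homomorphism}, arXiv:2004.14270.

\bibitem[JT17]{JT17} X.~Jin and D.~Treumann, \emph{Brane structures in microlocal sheaf theory}, arXiv:1704.04291.

\bibitem[K\'al05]{Kal05} T.~K\'alm\'an, \emph{Contact homology and one parameter families of Legendrian knots}, Geom. Topol. 9 (2005).

\bibitem[Kuo23]{Kuo23} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. 415 (2023).

\bibitem[Li21]{Li21} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I}, arXiv:2108.10914.

\bibitem[PTZ18]{PTZ18} A.~Pasquali, E.~Th\"ornblad and J.~Zimmermann, \emph{Existence of symmetric maximal noncrossing collections of $k$-element sets}, arXiv preprint, 2018.

\bibitem[STZ17]{STZ17} V.~Shende, D.~Treumann and E.~Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017), arXiv:1402.0490.

\bibitem[Wal67]{Wal67} F.~Waldhausen, \emph{Gruppen mit Zentrum und 3-Mannigfaltigkeiten}, Topology 6 (1967).

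\end{thebibliography}

\end{document}
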